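\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{indentfirst}
\usepackage{chngcntr}
\counterwithin{paragraph}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Pe}{\mathcal{P}_{\exp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bchi}{\bar\chi}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Non-universality of first-passage percolation\\ on hierarchical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
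When the edges of a hierarchical graph have i.i.d.\ lengths with light tails, one expects the fluctuation exponent and the limit law of the distance to depend on the graph only. We prove that this is false. Given finitely many laws of different types with exponentially decaying densities, we construct a planar hierarchical graph on which they have different limit laws, and exponents arbitrarily close to any prescribed values in $[0,1/2]$. The limit laws can be replaced by attracting cycles of any periods. The renormalization can also be chaotic: on a suitable graph, the fluctuation exponent does not exist for uncountably many Gamma laws.
\footnote{\textbf{MSC2020:} Primary 60K35, 60F05. Secondary 82B28, 82B44, 37B10.}
\end{abstract}

\section{Introduction}

A \emph{cell} is a finite graph $\Gamma$ with two marked vertices $I$ and $O$. It generates a sequence of \emph{hierarchical graphs}: $\Gamma_0$ is a single edge, and $\Gamma_{n+1}$ is $\Gamma$ with a copy of $\Gamma_n$ in place of each edge. On these graphs renormalization is exact. The $IO$-distance obeys a recursion of $(\min,+)$-type (see \cite{AB} for the general theory), with relation function
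\[
R\bigl((x_e)_{e\in\Gamma}\bigr)=\min_{\pi}\sum_{e\in\pi}x_e ,
\]
where $\pi$ runs over the simple paths from $I$ to $O$.

There are two standard ways to make the lengths random. The first is a multiplicative cascade, which introduces new random factors at every scale. Here the picture is the same for all \emph{non-pivotal} cells, that is, cells with no bridge and no edge from $I$ to $O$. For log-normal factors, Khristoforov, Kleptsyn and Triestino \cite{KKT} found a stationary law, unique up to scale and globally attracting. Kleptsyn and Triestino \cite{KT} proved that it is endogenous.

The second is \emph{first-passage percolation}: the edges of $\Gamma_n$ receive i.i.d.\ lengths. Let $D_n$ be the least total length of a simple $IO$-path in $\Gamma_n$, and let $\sigma_n$ be its standard deviation. With independent copies $D_n^{(e)}$ of $D_n$,
\begin{equation}\label{eq:RDE}
D_{n+1}\stackrel{d}{=}R\bigl((D_n^{(e)})_{e\in\Gamma}\bigr).
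\end{equation}
We consider \emph{graded} cells, in which all simple $IO$-paths have the same number $L$ of edges. The \emph{fluctuation exponent} is then
\[
\chi=\lim_{n\to\infty}\frac{\log\sigma_n}{\log L^n},
\]
and the \emph{limit law} is the limit of $(D_n-\E D_n)/\sigma_n$, when these exist. If $\Gamma$ is a path, the central limit theorem says that neither depends on the law of the lengths.

For diamond cells, \eqref{eq:RDE} was proposed by Derrida and Griffiths \cite{DG} and Cook and Derrida \cite{CD} as a model for directed polymers. Power-law tails and percolation of atoms are known to change the behaviour \cite{RHSLP}. Outside these cases, numerical and perturbative studies find a single exponent and a single limit law for each diamond \cite{DG,CD,RHSLP,DLR}. The natural analogue of the theorem on cascades would be that this \emph{universality} holds for every cell. Laws of large numbers are available for general hierarchical recursions \cite{Sh,LR}, as are Gaussian limit theorems for smooth relation functions \cite{WW,Go}. They do not decide the question, because the minimum is not differentiable on the diagonal.

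We show that universality fails, and that no two light-tailed laws of different types share a universality class on all cells. A law is \emph{standardized} if it has mean $0$ and variance $1$. Two laws have the same \emph{type} if they have the same standardization. Let $\Pe$ be the set of laws with a density bounded by $Ae^{-\kappa|x|}$ for some $A,\kappa>0$; it contains all the laws with a log-concave density. Let $\cQ(A,\kappa)$ be the set of standardized laws satisfying this bound for given $A$ and $\kappa$.

\begin{thm}[Prescribed universality classes]\label{t:main}
Let $\mu_1,\dots,\mu_m\in\Pe$ have pairwise different types. Fix $\chi_1,\dots,\chi_m\in[0,1/2]$, integers $q_1,\dots,q_m\ge1$, and $\eps>0$. There exist a planar, non-pivotal, graded cell $\Gamma$, numbers $\chi_i^*$ with $|\chi_i^*-\chi_i|<\eps$, and pairwise distinct non-Gaussian laws $\nu_{i,k}$ \textup{(}$1\le i\le m$, $k\in\Z/q_i\Z$\textup{)} with the following property. If the lengths have law $\mu_i$, then as $n\to\infty$ with $n\equiv k \pmod{q_i}$,
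\[
\frac{D_n-\E D_n}{\sigma_n}\xrightarrow{\ d\ }\nu_{i,k},
\qquad\text{and}\qquad
\frac{\sigma_n}{L^{n\chi_i^*}}\ \text{ has a positive finite limit.}
\]
Moreover, given a class $\cQ(A,\kappa)$ containing the standardizations of the $\mu_i$'s, the cell can be chosen so that the same conclusion holds for all the types in a weak neighbourhood of that of $\mu_i$ in $\cQ(A,\kappa)$.
\end{thm}

For instance, there is a cell on which uniform lengths have exponent less than $0.01$, exponential lengths have exponent greater than $0.49$, and both have a limit law. On another cell, exponential lengths have no limit law, and neither do their small perturbations.

\begin{rem}
For non-negative lengths $X$, the value $1/2$ cannot be exceeded. Resampling one edge increases $D_n$ only if this edge lies on the optimal path, and then by at most its new length. The Efron--Stein inequality gives $\sigma_n^2\le L^n\,\E X^2$ (cf.\ \cite{Ke}).
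\end{rem}

The second theorem says that the exponent need not exist. In fact, the exponents observed at successive scales can follow any prescribed sequence.

\begin{thm}[Chaos]\label{t:chaos}
Let $(\mu_\theta)_{\theta\in[0,1]}$ be a weakly continuous path in some $\cQ(A,\kappa)$, with $\mu_0\ne\mu_1$, and let $\eps\in(0,1/4)$. There exists a planar, non-pivotal, graded cell with the following property. For every sequence $(\chi_n)_{n\ge0}$ in $[0,1/2]$ there is $\theta$ such that, for lengths of the type of $\mu_\theta$,
\[
\left|\frac{\log(\sigma_{n+1}/\sigma_n)}{\log L}-\chi_n\right|<\eps\qquad\text{for every }n\ge0 .
\]
In particular, there is a continuum of values of $\theta$ for which
\[
\liminf_{n\to\infty}\frac{\log\sigma_n}{\log L^n}\le\eps
\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac{\log\sigma_n}{\log L^n}\ge\frac12-\eps .
\]
\end{thm}

This applies to the Gamma laws with shape parameter in $[1,2]$, which are all log-concave.

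The closest earlier examples that we know are the frustrated Ising models of McKay, Berker and Kirkpatrick \cite{MBK} and of Derrida, Eckmann and Erzan \cite{DEE}. They have periodic and chaotic renormalization orbits, and we borrow from \cite{MBK} the idea of letting parallel branches compete. In those models the couplings are deterministic, and the complicated dynamics comes from a non-monotone map of one variable. For Bernoulli percolation, which is monotone, there is at most one non-trivial fixed point \cite{ABMT}. The recursion \eqref{eq:RDE} is monotone too. What makes our examples possible is that the mean of $D_n$ is much larger than its fluctuations. A small effect of the type on the mean can therefore select a branch, and this branch then dictates the next type.

Section~\ref{s:defs} introduces the renormalization operator and the spaces on which it acts. In Section~\ref{s:switch} we state the key result, Proposition~\ref{p:switch}, and deduce both theorems from it. The cell is constructed in Section~\ref{s:construction}, and its properties are established in Section~\ref{s:estimates}.

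\section{Definitions and first estimates}\label{s:defs}

\paragraph{Series and parallel compositions --}
The \emph{passage time} of a cell is the value of its function $R$ on i.i.d.\ lengths. To put two cells \emph{in series}, we identify the vertex $O$ of the first with the vertex $I$ of the second; their passage times add. To put them \emph{in parallel}, we identify the two vertices $I$ and the two vertices $O$; the passage time is the minimum. All our cells are obtained from two-edge paths by these operations, and we only put in parallel graded cells of the same length. They are therefore simple, planar and graded, and so are the graphs $\Gamma_n$.

For a random variable $V$ we write $F_V$ for its distribution function, $f_V$ for its density and $\widehat V$ for its standardization.

\paragraph{The renormalization operator --}
Let the edges of $\Gamma$ have a standardized law $\mu\in\Pe$, and let $V$ be the passage time. We define $\Phi[\mu]$ to be the law of $\widehat V$, and $\rho(\mu)$ to be the standard deviation of $V$. As $\Gamma$ is graded, replacing every length $x_e$ by $ax_e+a'$, with $a>0$, replaces $V$ by $aV+La'$. Hence, for lengths of the type of $\mu$,
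\begin{equation}\label{eq:orbit}
\widehat D_n\ \text{has law}\ \Phi^n[\mu],\qquad \sigma_{n+1}/\sigma_n=\rho(\Phi^n[\mu]).
\end{equation}

The set $\cQ=\cQ(A,\kappa)$ is convex and weakly compact. On it, weak convergence is the same as uniform convergence of distribution functions. By uniform integrability, $\Phi$ and $\rho$ are weakly continuous on $\cQ$. We also use the finer distance
\[
d(\mu,\nu)=\sup_{x\in\R}e^{\kappa|x|}\,|F_\mu(x)-F_\nu(x)| ,
\]
for which $\cQ$ is bounded and complete.

\paragraph{Velocities --}\label{par:velocity}
Given $\mu,\nu\in\cQ$, put $\delta=d(\mu,\nu)$ and let the edges have law $\mu_s=(1-s)\mu+s\nu$, for $s\in[0,1]$. A dot denotes the derivative in $s$, and we call $\dot F_V$ the \emph{velocity} of $V$. For a single edge, $|\dot F(y)|\le\delta e^{-\kappa|y|}$. For independent variables we have
\begin{equation}\label{eq:rules}
\begin{aligned}
&\text{for a sum:} & f&=f_1*f_2, & \dot F&=\dot F_1*f_2+f_1*\dot F_2;\\
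&\text{for a minimum:} & f&=f_1(1-F_2)+f_2(1-F_1),\quad & \dot F&=\dot F_1(1-F_2)+\dot F_2(1-F_1).
\end{aligned}
\end{equation}
By induction, the passage time $V$ of any fixed cell of our kind satisfies
\begin{equation}\label{eq:fixedcell}
f_V(y)\le Ce^{-\kappa|y|/2},\qquad |\dot F_V(y)|\le C\delta e^{-\kappa|y|/2},
\end{equation}
with $C$ depending only on the cell and on $\cQ$. The density $f_V$ is continuous and $F_V$ is a polynomial in $s$, so $F_V$ is of class $C^1$ in $(s,y)$. The mean $m$ and the standard deviation $\sigma$ of $V$ satisfy
\begin{equation}\label{eq:moments}
\dot m=-\int\dot F_V(y)\,dy,\qquad \sigma\dot\sigma=-\int(y-m)\dot F_V(y)\,dy .
\end{equation}
In particular, \emph{$\log\rho$ is Lipschitz on $(\cQ,d)$}.

The next lemma says that standardization does not see infinitesimal affine maps, however large they are. It applies to passage times, and to their images under affine maps depending smoothly on $s$.

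\begin{lem}\label{l:standard}
Suppose that, for a given $s$ and some $y_0$, one has $f_V(y)\le Ce^{-\lambda|y-y_0|}$. There are $C',\lambda'>0$, depending only on $C$ and $\lambda$, such that
\[
|m-y_0|\le C',\qquad 1/C'\le\sigma\le C',\qquad f_{\widehat V}(x)\le C'e^{-\lambda'|x|}.
\]
If moreover $\dot F_V(y)=(a_0+a_1y)f_V(y)+r(y)$ with $|r(y)|\le\zeta e^{-\lambda|y-y_0|}$, then
\[
|\dot F_{\widehat V}(x)|\le C'\zeta e^{-\lambda'|x|}.
\]
\end{lem}

\begin{proof}
The first assertions are immediate; the lower bound on $\sigma$ holds because the density is bounded. With $y=m+\sigma x$, we have
\begin{equation}\label{eq:chain}
\dot F_{\widehat V}(x)=\dot F_V(y)+(\dot m+\dot\sigma x)f_V(y).
\end{equation}
By \eqref{eq:moments}, the right-hand side is linear in $\dot F_V$. It vanishes for $\dot F_V=(a+a'(y-m))f_V$, since then $\dot m=-a$ and $\dot\sigma=-a'\sigma$. We may thus replace $\dot F_V$ by $r$. Then $\dot m$ and $\dot\sigma$ are $O(\zeta)$, and the bound follows.
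\end{proof}

\section{The switching method}\label{s:switch}

\paragraph{Probes --}
Let $\Delta_k$ be the cell made of $k$ two-edge paths in parallel. For a standardized $\mu\in\Pe$, let $-e_k(\mu)$ be its expected passage time. Thus $e_1=0$, and $e_k>0$ for $k\ge2$.

\begin{dfn}
A \emph{probe} of order $k_0\ge2$ is a function
\[
\tau(\mu)=\frac{1}{e_2(\mu)}\sum_{k=2}^{k_0}w_k\,e_k(\mu),
\]
where the $w_k$'s are positive integers.
\end{dfn}

On each class $\cQ$, probes are weakly continuous and $e_2$ is bounded away from zero. The following is a variant of the classical fact that expected extremes determine a law \cite{Ch}.

\begin{lem}\label{l:probe}
For any finite set of standardized laws in $\Pe$, some probe is injective on this set.
\end{lem}

\begin{proof}
If $q_\mu$ is the quantile function of $\mu*\mu$, then
\[
e_k(\mu)=-k\int_0^1q_\mu(u)(1-u)^{k-1}du\qquad(k\ge1).
\]
Suppose that all the ratios $e_k/e_2$ agree for $\mu$ and $\nu$. Then $q_\mu/e_2(\mu)$ and $q_\nu/e_2(\nu)$ have the same integral against every polynomial, so they agree almost everywhere. Comparing variances gives $\mu*\mu=\nu*\nu$. The characteristic functions of $\mu$ and $\nu$ therefore agree near $0$. They are analytic, so $\mu=\nu$.

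Hence, for $k_0$ large, the vectors $(e_k/e_2)_{2\le k\le k_0}$ are distinct on our finite set. It remains to choose $(w_k)$ outside finitely many hyperplanes.
\end{proof}

\paragraph{Switching schemes --}
For $h\ge1$, let $\gamma_h$ be the standardized law of the minimum of $h$ i.i.d.\ Gaussian variables. These laws belong to $\Pe$. They are distinct, because the ratio of the logarithms of the right and left tails of $\gamma_h$ tends to $h$.

Our goal is a cell that reads $\tau(\mu)$ and returns, approximately, a law $\gamma_h$ and an exponent chosen according to the value read.

\begin{dfn}
A \emph{switching scheme} consists of
\begin{itemize}
\item a probe $\tau$;
\item rational \emph{breakpoints} $\tau_1<\dots<\tau_{r-1}$, where $r\ge2$, and a \emph{margin} $\eta>0$ such that consecutive breakpoints are at least $3\eta$ apart;
\item for each $j=1,\dots,r$, an integer $h_j\ge1$ (the \emph{shape}) and a rational \emph{exponent} $\bchi_j\in(0,1/2)$.
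\end{itemize}
Put $\tau_0=-\infty$ and $\tau_r=+\infty$. Given a class $\cQ$, the \emph{cores} $\cC_j$ ($1\le j\le r$) and the \emph{windows} $\cW_j$ ($1\le j<r$) are
\[
\cC_j=\{\mu\in\cQ\mid \tau_{j-1}+\eta\le\tau(\mu)\le\tau_j-\eta\},\qquad
\cW_j=\{\mu\in\cQ\mid |\tau(\mu)-\tau_j|\le\eta\}.
\]
\end{dfn}

\begin{prop}\label{p:switch}
Given $k_0$ and $h_{\max}$, there exist $A_0,\kappa_0>0$ with the following property. Let $\cQ=\cQ(A,\kappa)$ with $A\ge A_0$ and $\kappa\le\kappa_0$. Consider a switching scheme with a probe of order $k_0$ and shapes at most $h_{\max}$. Then there are planar, non-pivotal, graded cells, indexed by an integer $b$ and of length $L\to\infty$, such that for large $b$:
\begin{enumerate}
\item[\textup{(i)}] if $\mu\in\cC_j$, or if $\mu\in\cW_j$ and $\bchi_j=\bchi_{j+1}$, then $\Phi[\mu]\in\cQ$ and $\log\rho(\mu)=\bchi_j\log L+O(1)$;
\item[\textup{(ii)}] if $\mu\in\cC_j$, then $\sup_x|F_{\Phi[\mu]}(x)-F_{\gamma_{h_j}}(x)|=o(1)$;
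\item[\textup{(iii)}] if the segment from $\mu$ to $\nu$ lies in $\cC_j$, then $d(\Phi[\mu],\Phi[\nu])\le o(1)\,d(\mu,\nu)$.
\end{enumerate}
The terms $O(1)$ and $o(1)$ refer to $b\to\infty$ and are uniform in $\mu$ and $\nu$.
\end{prop}

\paragraph{Proposition~\ref{p:switch} implies Theorem~\ref{t:main} --}
We may assume that the $\mu_i$'s are standardized. Choose distinct integers $h(i,k)\ge2$, for $1\le i\le m$ and $k\in\Z/q_i\Z$, such that no $\gamma_{h(i,k)}$ is one of $\mu_1,\dots,\mu_m$. Let $\cS$ be the set of all the laws $\mu_i$ and $\gamma_{h(i,k)}$, and let $\tau$ be a probe injective on $\cS$. Increase $A$ and decrease $\kappa$ so that $\cS\subset\cQ$ and Proposition~\ref{p:switch} applies.

Place one breakpoint between any two consecutive points of $\tau(\cS)$. For a small margin, each law of $\cS$ lies in the interior of its own core. Give the core of $\mu_i$ the shape $h(i,1)$, and the core of $\gamma_{h(i,k)}$ the shape $h(i,k+1)$. Give all the cores with index $i$ one rational exponent in $(0,1/2)$, within $\eps/2$ of $\chi_i$.

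For $\nu\in\cS$ let
\[
U(\nu)=\{\mu\in\cQ\mid \sup\nolimits_x|F_\mu(x)-F_\nu(x)|\le\eps_0\}.
\]
These sets are convex and complete for $d$. For $\eps_0$ small, each lies in the corresponding core, so they are disjoint, and no $U_{i,k}:=U(\gamma_{h(i,k)})$ contains the Gaussian law. Fix $b$ large. By Proposition~\ref{p:switch}, the operator $\Phi$ maps $U(\mu_i)$ into $U_{i,1}$, and it maps $U_{i,k}$ into $U_{i,k+1}$ with Lipschitz constant at most $1/2$.

The contraction principle gives laws $\nu_{i,k}\in U_{i,k}$ with $\Phi[\nu_{i,k}]=\nu_{i,k+1}$, and
\[
d(\Phi^n[\mu],\nu_{i,n})=O(2^{-n})\qquad\text{for every }\mu\in U(\mu_i).
\]
By \eqref{eq:orbit}, this is the convergence in law. Set
\[
\chi_i^*=\frac1{q_i\log L}\sum_{k\in\Z/q_i\Z}\log\rho(\nu_{i,k}).
\]
By (i), $|\chi_i^*-\chi_i|<\eps$ for large $b$. Since $\log\rho$ is Lipschitz, the series
\[
\sum_n\bigl(\log\rho(\Phi^n[\mu])-\log\rho(\nu_{i,n})\bigr)
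\]
converges. By \eqref{eq:orbit} again, $\log\sigma_n-n\chi_i^*\log L$ converges along each residue class modulo $q_i$. \qed

\paragraph{Proposition~\ref{p:switch} implies Theorem~\ref{t:chaos} --}
Choose a probe with $\tau(\mu_0)\ne\tau(\mu_1)$ and $\tau(\gamma_1)\ne\tau(\gamma_2)$. Let $H_0$ be the open interval between the first two values, and $H_1$ the open interval between the last two. Enlarge $\cQ$ so that it contains $\gamma_1,\gamma_2$ and Proposition~\ref{p:switch} applies with $h_{\max}=2$.

Let $E\subset(0,1/2)$ be a finite set of rationals that is $\eps/2$-dense in $[0,1/2]$. For each $\bchi\in E$ and $i\in\{0,1\}$, choose a breakpoint $\tau_{\bchi,i}\in H_i$, all of them distinct. Insert one more breakpoint between any two consecutive ones. Every core is now adjacent to exactly one $\tau_{\bchi,i}$. Give the two cores adjacent to $\tau_{\bchi,i}$ the exponent $\bchi$, and the shapes $1$ and $2$ respectively. Take the margin so small that
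\[
H_{\bchi,i}:=[\tau_{\bchi,i}-\eta,\ \tau_{\bchi,i}+\eta]\subset H_i .
\]
The endpoints of $H_{\bchi,i}$ correspond to laws in the two adjacent cores. By (i), (ii) and the continuity of $\tau$, we can fix $b$ so large that:
\begin{enumerate}
\item[(a)] if $\mu\in\cQ$ and $\tau(\mu)\in H_{\bchi,i}$, then $\Phi[\mu]\in\cQ$ and $|\log\rho(\mu)/\log L-\bchi|<\eps/2$;
\item[(b)] if $\mu,\mu'\in\cQ$ and $\tau(\mu),\tau(\mu')$ are the two endpoints of $H_{\bchi,i}$, then the interval between $\tau(\Phi[\mu])$ and $\tau(\Phi[\mu'])$ contains all the intervals $H_{\bchi',1}$, $\bchi'\in E$.
\end{enumerate}

Given $(\chi_n)$, we construct nested compact intervals $\Theta_0=[0,1]\supset\Theta_1\supset\cdots$. On $\Theta_n$, the map $\theta\mapsto\Phi^n[\mu_\theta]$ will be a continuous path in $\cQ$, and the range of $\theta\mapsto\tau(\Phi^n[\mu_\theta])$ will contain all the $H_{\bchi,i}$ with $i=\min(n,1)$. This is true for $n=0$.

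Suppose that it is true for $n$, and choose $\bchi\in E$ within $\eps/2$ of $\chi_n$. Let $\Theta_{n+1}\subset\Theta_n$ be a compact interval that $\theta\mapsto\tau(\Phi^n[\mu_\theta])$ maps onto $H_{\bchi,i}$, sending endpoints to endpoints. By (a), (b) and the intermediate value theorem, $\Theta_{n+1}$ has the required properties.

Any $\theta\in\bigcap_n\Theta_n$ satisfies the first assertion, by (a) and \eqref{eq:orbit}. For the second, note that there is a continuum of sequences in $\{0,1/2\}$ whose running averages have lower limit $0$ and upper limit $1/2$. As $\eps<1/4$, different such sequences give different values of $\theta$. \qed

\section{Proposition~\ref{p:switch}: constructing the cell}\label{s:construction}

\paragraph{Sketch of construction --}
The cell consists of $r$ branches in parallel, and each branch is built in four stages. The first is a small cell, the \emph{selector}, whose expected passage time is the smallest of all when $\mu\in\cC_j$. Repeated along the branch, it gives the $j$th branch a lead of order $L$, which makes the other branches negligible.

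The second stage takes the minimum of exponentially many long sums, as in the random energy model \cite{De}. It increases the length while keeping the variance bounded. The third stage is a plain sum. It increases the length and the variance in the same proportion, and it makes the law nearly Gaussian. The relative sizes of these two stages set the exponent. The last stage takes the minimum of $h_j$ copies, which sets the shape.

\paragraph{Selectors --}
Let $Q$ be a common denominator of the breakpoints. Put $\beta_j=jQ$, and choose non-negative integers $\alpha_j$ with $\alpha_{j+1}-\alpha_j=-Q\tau_j$. The affine functions $l_j(x)=\alpha_j+\beta_jx$ satisfy
\begin{equation}\label{eq:lines}
l_{j+1}(x)-l_j(x)=Q(x-\tau_j).
\end{equation}
The $j$th selector is the series composition of
\begin{itemize}
\item $\alpha_j$ copies of $\Delta_2$;
\item $\beta_jw_k$ copies of $\Delta_k$, for each $k=2,\dots,k_0$;
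\item as many copies of $\Delta_1$ as are needed to reach $\ell$ blocks in total.
\end{itemize}
The integer $\ell$ is the same for all $j$, and so large that at least half of the blocks are copies of $\Delta_1$. The passage time of $\Delta_1$ has variance $2$. That of $\Delta_k$ has variance at most $2k$, by the Efron--Stein inequality. So the passage time $W_j$ of the selector satisfies
\begin{equation}\label{eq:W}
\E W_j=-e_2(\mu)\,l_j(\tau(\mu)),\qquad \ell\le\Var W_j\le2k_0\ell .
\end{equation}

Define the set of \emph{active} indices to be $J=\{j\}$ when we consider $\mu\in\cC_j$, and $J=\{j,j+1\}$ when we consider $\mu\in\cW_j$. In both cases \eqref{eq:lines} and the spacing of the breakpoints give $l_i(\tau(\mu))-l_{i'}(\tau(\mu))\ge Q\eta$ for $i\in J$ and $i'\notin J$. Putting $3g=Q\eta\min_{\cQ}e_2>0$, we obtain
\begin{equation}\label{eq:gap}
\E W_{i'}-\E W_i\ge3g\qquad(i\in J,\ i'\notin J).
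\end{equation}

\paragraph{Tilting --}\label{par:tilt}
Let $f$ be a probability density with $f(y)\le Ce^{-\lambda|y|}$, and let $\Lambda(z)=\int e^{-zy}f(y)\,dy$. For $|t|\le\lambda/2$, the \emph{tilted} density is $e^{-ty}f(y)/\Lambda(t)$. We denote its mean by $\bar x(t)$ and its variance by $v^2(t)$. It is bounded by $C'e^{-\lambda|y|/2}$, with $C'$ depending only on $C$ and $\lambda$. Hence $v^2$ is bounded away from zero and infinity, and its derivative, which is a third cumulant up to sign, is bounded. We have $\bar x'=-v^2$ and
\[
-\log\Lambda(t)-t\bar x(t)=\int_0^tu\,v^2(u)\,du .
\]

Apply this to $W_j$ with $\lambda=\kappa/4$, as \eqref{eq:fixedcell} allows. For every small $c>0$ there is a unique $t_j=t_j(\mu)\in(0,\lambda/2)$ such that, with $\bar x_j=\bar x(t_j)$,
\begin{equation}\label{eq:rate}
\Lambda(t_j)\,e^{t_j\bar x_j}=e^{-c}.
\end{equation}
Uniformly on $\cQ$, we have $t_j^2=(2c/\Var W_j)(1+O(\sqrt c))$ and $\bar x_j=\E W_j+O(\sqrt c)$. Since $\pi^2/12=0.82\ldots$, we can fix $c$ so small that, for all $j$ and all $\mu\in\cQ$,
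\begin{equation}\label{eq:c}
|\bar x_j-\E W_j|\le\frac g2,\qquad
0.7\,\frac{\Var W_j}{c}\le\frac{\pi^2}{6t_j^2}\le0.9\,\frac{\Var W_j}{c}.
\end{equation}
Once $c$ is fixed, the $t_j$'s are bounded away from zero on $\cQ$.

\paragraph{Branches --}
Write $\bchi_j=p_j/(2P)$ with integers $0<p_j<P$. For an integer $b\ge2$, put
\[
N_j=b^{P-p_j},\qquad M_j=b^{p_j},\qquad K_j=\lceil e^{cN_j}\rceil .
\]
We define four cells in succession, and name them after their passage times:
\begin{itemize}
\item $S_j$ consists of $N_j$ copies of the $j$th selector in series;
\item $Y_j$ consists of $K_j$ copies of $S_j$ in parallel;
\item $T_j$ consists of $M_j$ copies of $Y_j$ in series;
\item $Z_j$ consists of $h_j$ copies of $T_j$ in parallel.
\end{itemize}
Every $Z_j$ is graded of length $L=2\ell b^P$. The cell $\Gamma$ is the parallel composition of $Z_1,\dots,Z_r$, and its passage time is $V=\min_jZ_j$. It is non-pivotal because $r\ge2$ and $L\ge2$.

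\section{Proposition~\ref{p:switch}: the estimates}\label{s:estimates}

\paragraph{Convolution powers --}
We need two estimates under a tilt. The first is the local limit theorem, in the form used for sharp large deviations \cite{BR}. The second is a tilted version of the contraction behind Zolotarev's approach to the central limit theorem \cite{Zo}.

\begin{lem}\label{l:fourier}
Let $f$ be a probability density with $f(y)\le Ce^{-\lambda|y|}$, let $|t|\le\lambda/2$, and keep the notation of \S\,\ref{par:tilt}.
\begin{enumerate}
\item[\textup{(a)}] As $N\to\infty$, uniformly in $y$, $t$ and such $f$,
\[
f^{*N}(y)=\frac{e^{ty}\Lambda(t)^N}{\sqrt{2\pi Nv^2(t)}}
\left(\exp\Bigl(-\frac{(y-N\bar x(t))^2}{2Nv^2(t)}\Bigr)+o(1)\right).
\]
\item[\textup{(b)}] Let $N\ge3$ and $|\psi(y)|\le\zeta e^{-\lambda|y|}$. Suppose that $\int e^{-t'y}\psi(y)\,dy=\int ye^{-t'y}\psi(y)\,dy=0$ for some $t'$ with $|t'|\le\lambda/2$ and $|t-t'|\le N^{-1/2}$. Then
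\[
|\psi*f^{*(N-1)}(y)|\le C'\zeta N^{-3/2}e^{ty}\Lambda(t)^N,
\]
where $C'$ depends only on $C$ and $\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
All constants in this proof depend only on $C$ and $\lambda$. Put $\varphi(\omega)=\Lambda(t+i\omega)/\Lambda(t)$, the Fourier transform of the tilted density. We claim that
\begin{equation}\label{eq:phi}
\int|\varphi(\omega)|^2d\omega\le C_1,\qquad |\varphi(\omega)|\le\exp\bigl(-\min(\omega^2,1)/C_1\bigr).
\end{equation}
The first bound is Plancherel's identity. For the second, write $1-|\varphi(\omega)|^2=\E(1-\cos\omega U)$, where $U$ is the difference of two independent tilted variables. The density of $U$ is bounded, and $|U|\le C_2$ with probability at least $1/2$. For $a\in(0,1)$, the set of $u\in[-C_2,C_2]$ such that $\omega u$ is within $a\min(|\omega|,1)$ of $2\pi\Z$ has Lebesgue measure at most $2a(C_2+2)$. For a small constant $a$, the variable $U$ falls in this set with probability at most $1/4$. Thus
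\[
1-|\varphi(\omega)|^2\ge\tfrac14\bigl(1-\cos(a\min(|\omega|,1))\bigr),
\]
which gives the claim.

For (a), note that $e^{-ty}f^{*N}(y)/\Lambda(t)^N$ is the density of a sum of $N$ tilted variables. Third moments are bounded. So the characteristic function of the standardized sum converges to the Gaussian one on compact sets, uniformly in $f$ and $t$. By \eqref{eq:phi} the convergence also holds in $L^1$, and Fourier inversion gives (a).

For (b), the function $G(z)=\int e^{-zy}\psi(y)\,dy$ and its second derivative are $O(\zeta)$ on the strip $|\mathrm{Re}\,z|\le\lambda/2$, and $G$ has a double zero at $t'$. Hence $|G(t+i\omega)|\le C_3\zeta\min(N^{-1}+\omega^2,1)$. By Fourier inversion,
\[
|\psi*f^{*(N-1)}(y)|\le\frac{e^{ty}\Lambda(t)^{N-1}}{2\pi}\int|G(t+i\omega)|\,|\varphi(\omega)|^{N-1}d\omega .
\]
By \eqref{eq:phi}, the part $|\omega|\le1$ of the integral is $O(\zeta N^{-3/2})$, and the rest is $O(\zeta e^{-(N-3)/C_1})$.
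\end{proof}

From now on $b$ is large, and we work at a point $\mu_s$ of a segment in $\cQ$, as in \S\,\ref{par:velocity}. (For statements about a single law, take $\nu=\mu$.) The letter $C$ denotes constants that depend on $\cQ$, the scheme and $c$, but not on $b,\mu,\nu,s$ or the space variable. The terms $o(1)$ are uniform in the same sense. In the next two paragraphs we fix a branch and drop its index.

\paragraph{The minimum of exponentially many sums --}
Put
\[
y_0=N\bar x+\frac{\log N}{2t},\qquad u=y-y_0 .
\]
The numbers $t$, $\bar x$ and $y_0$ are those of the law $\mu_s$. They serve only as reference values and are never differentiated.

\begin{lem}\label{l:Y}
We have
\begin{equation}\label{eq:Ycrude}
f_Y(y)\le Ce^{-t|u|},\qquad |\dot F_Y(y)|\le CN\delta e^{-t|u|/2},\qquad
\frac{\ell}{2c}\le\Var Y\le\frac{2k_0\ell}{c}.
\end{equation}
After standardization, the factor $N$ disappears:
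\begin{equation}\label{eq:Yhat}
f_{\widehat Y}(x)\le Ce^{-|x|/C},\qquad |\dot F_{\widehat Y}(x)|\le C\delta e^{-|x|/C}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:rate} and the choice of $y_0$ and $K$,
\begin{equation}\label{eq:norm}
Ke^{ty}\Lambda(t)^N=(1+o(1))\sqrt N\,e^{tu}.
\end{equation}
Let $\vartheta=(2\pi v^2(t))^{-1/2}$. Lemma~\ref{l:fourier}(a) shows that $Kf_S(y)\le Ce^{tu}$ for all $u$, and that $Kf_S(y)=(\vartheta+o(1))e^{tu}$ for $|u|\le2N^{1/4}$. Integrating,
\begin{equation}\label{eq:KF}
KF_S(y)=(\vartheta/t+o(1))\,e^{tu}\qquad\text{for }|u|\le N^{1/4}.
\end{equation}

We claim that
\begin{equation}\label{eq:right}
(1-F_S(y))^{K-1}\le Ce^{-2tu}\qquad\text{for all }u\ge0 .
\end{equation}
For $u\le N^{1/4}$, the left-hand side is at most $\exp(-e^{tu}/C)$ by \eqref{eq:KF}, which suffices. By Chernoff's bound, $1-F_S(y)\le C^Ne^{-\lambda u}$, and this is at most $e^{-\lambda u/2}$ for $u\ge C_4N$, with a suitable constant $C_4$. As $K\ge3$ and $2t\le\lambda$, the claim holds in this range too. For $N^{1/4}\le u\le C_4N$, monotonicity bounds the left-hand side by $\exp(-e^{tN^{1/4}}/C)\le e^{-2tC_4N}$. This proves \eqref{eq:right}.

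Now $f_Y=Kf_S(1-F_S)^{K-1}$, so $f_Y(y)\le Ce^{-t|u|}$. On bounded sets of $u$, the density $f_Y(y_0+u)$ is within $o(1)$ of the Gumbel density $\vartheta e^{tu}\exp(-\vartheta e^{tu}/t)$. By domination, $\Var Y=\pi^2/(6t^2)+o(1)$. The bounds on $\Var Y$ follow from \eqref{eq:c} and \eqref{eq:W}.

We turn to the velocity. Write
\[
\dot F_W(y)=(a_0+a_1y)f_W(y)+\psi(y),
\]
choosing $a_0$ and $a_1$ so that $\int e^{-ty}\psi(y)\,dy=\int ye^{-ty}\psi(y)\,dy=0$. The matrix of this linear system is $\Lambda(t)$ times the Gram matrix of $1$ and $y$ under the tilted law. The Gram determinant is $v^2(t)\ge1/C$. Hence $a_0,a_1=O(\delta)$, and \eqref{eq:fixedcell} gives $|\psi(y)|\le C\delta e^{-\lambda|y|}$ (recall that $\lambda=\kappa/4$). Using the identity $N\,(yf_W)*f_W^{*(N-1)}=yf_S$, we get
\[
\dot F_S=N\dot F_W*f_W^{*(N-1)}=(Na_0+a_1y)f_S+N\psi*f_W^{*(N-1)} .
\]
By Lemma~\ref{l:fourier}(b) with $t'=t$, and by \eqref{eq:norm}, the last term is at most $C\delta e^{tu}/K$ in absolute value. Multiplying by $K(1-F_S)^{K-1}$ and using \eqref{eq:right}, we find
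\[
\dot F_Y(y)=(Na_0+a_1y)f_Y(y)+r(y),\qquad |r(y)|\le C\delta e^{-t|u|}.
\]
Since $|y_0|\le CN$, this gives the bound on $\dot F_Y$ in \eqref{eq:Ycrude}. Lemma~\ref{l:standard} gives \eqref{eq:Yhat}.
\end{proof}

\paragraph{The Gaussian stage --}
The next lemma provides the contraction. It also provides a bound on the density that does not depend on $\cQ$, and this is what allows us to iterate.

\begin{lem}\label{l:T}
For large $b$,
\[
f_{\widehat T}(x)\le e^{-|x|},\qquad |\dot F_{\widehat T}(x)|\le C\delta M^{-1/2}e^{-|x|},
\]
and $f_{\widehat T}$ is within $o(1)$ of the standard Gaussian density.
\end{lem}

\begin{proof}
We have
\[
f_{\widehat T}(x)=\sqrt M\,f_{\widehat Y}^{*M}(\sqrt Mx),\qquad
\dot F_{\widehat T}(x)=M\,\bigl(\dot F_{\widehat Y}*f_{\widehat Y}^{*(M-1)}\bigr)(\sqrt Mx).
\]
By \eqref{eq:Yhat}, Lemma~\ref{l:fourier} applies to $f_{\widehat Y}$. With zero tilt it gives the last assertion.

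Next use the tilt $t=\pm M^{-1/2}$, with the sign chosen so that $e^{t\sqrt Mx}=e^{-|x|}$. As $\widehat Y$ is standardized, $\Lambda(t)^M=e^{1/2}+o(1)$ and $v^2(t)=1+o(1)$. Part (a) gives $f_{\widehat T}(x)\le(\sqrt{e/2\pi}+o(1))e^{-|x|}$, and $e<2\pi$.

The mean and the variance of $\widehat Y$ do not depend on $s$. By \eqref{eq:moments}, $\int\dot F_{\widehat Y}=\int y\dot F_{\widehat Y}=0$. Part (b), with $\psi=\dot F_{\widehat Y}$ and $t'=0$, gives the bound on the velocity.
\end{proof}

\paragraph{Discarding the inactive branches --}
Let $y_j$ be $M_j$ times the point $y_0$ of the $j$th branch. Then $y_j=b^P(\bar x_j+o(1))$. By \eqref{eq:gap} and \eqref{eq:c},
\begin{equation}\label{eq:lead}
y_{i'}-y_i\ge g\,b^P\qquad(i\in J,\ i'\notin J).
\end{equation}
By Lemma~\ref{l:Y}, we also have $|\E T_j-y_j|\le CM_j=o(L)$.

Put $V_J=\min_{i\in J}Z_i$. Let $j\in J$ be an active index with the smallest value of $\E T_j$, and let $m$ and $\sigma$ be the mean and the standard deviation of $T_j$. Set
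\[
V'=\frac{V-m}{\sigma},\qquad V_J'=\frac{V_J-m}{\sigma}.
\]

\begin{lem}\label{l:discard}
We have $|f_{V'}(x)-f_{V_J'}(x)|\le o(1)\,e^{-|x|}$. If the whole segment lies in $\cC_j$, then also $|\dot F_{V'}(x)-\dot F_{V_J'}(x)|\le o(1)\,\delta e^{-|x|}$.
\end{lem}

\begin{proof}
Let $\lambda_1>0$ be half the infimum of all the $t_i$'s on $\cQ$. We use the inequality
\[
\sup_ye^{\lambda_1|y|}|g_1*g_2(y)|\le\sup_ye^{\lambda_1|y|}|g_1(y)|\cdot\int e^{\lambda_1|y|}|g_2(y)|\,dy .
\]
Apply it repeatedly to \eqref{eq:Ycrude}, and note that $N_iM_iC^{M_i}=e^{o(L)}$. For every $i$ we get
\begin{equation}\label{eq:crude}
f_{T_i}(y)\le e^{o(L)}e^{-\lambda_1|y-y_i|},\qquad
|\dot F_{T_i}(y)|\le e^{o(L)}\delta\,e^{-\lambda_1|y-y_i|}.
\end{equation}
By \eqref{eq:rules}, the same bounds hold for $Z_i$. Write $F_i=F_{Z_i}$. Integrating,
\[
F_i(y)\le e^{o(L)}e^{-\lambda_1(y_i-y)^+},\qquad 1-F_i(y)\le e^{o(L)}e^{-\lambda_1(y-y_i)^+}.
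\]

The difference $\cE=F_V-F_{V_J}$ is
\[
\cE=\prod_{i\in J}(1-F_i)\cdot\sum_{i'\notin J}F_{i'}\prod_{i\notin J,\ i<i'}(1-F_i).
\]
Each term contains the factor $1-F_j$ and a factor $F_{i'}$ with $i'\notin J$. Differentiate once in $y$ or in $s$. Each resulting term is at most
\[
e^{o(L)}\exp\bigl(-\lambda_1[(y-y_j)^++(y_{i'}-y)^+]\bigr),
\]
with an extra factor $\delta$ in the second case. The expression in square brackets is at least $|y-y_j|$. By \eqref{eq:lead} it is also at least $gb^P$, so it is at least the average of the two.

Now put $y=m+\sigma x$. We have $|m-y_j|=o(L)$, and $\sigma\to\infty$ by \eqref{eq:Ycrude}. Therefore
\[
|\partial_y\cE|\le e^{-L/C}e^{-2|x|},\qquad |\dot\cE|\le\delta\,e^{-L/C}e^{-2|x|}.
\]
The difference of the densities is $\sigma\,\partial_y\cE$, and $\sigma\le C\sqrt L$. As in \eqref{eq:chain}, the difference of the velocities is $\dot\cE+(\dot m+\dot\sigma x)\,\partial_y\cE$. By \eqref{eq:moments} and \eqref{eq:crude}, $|\dot m|+|\dot\sigma|\le e^{o(L)}\delta$. Both assertions follow.
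\end{proof}

\paragraph{End of the proof --}
Write $h=h_{\max}$. Suppose first that $\mu\in\cC_j$. Then $V_J'$ is the minimum of $h_j$ independent copies of $\widehat T_j$. By \eqref{eq:rules} and Lemmas~\ref{l:T} and~\ref{l:discard},
\begin{equation}\label{eq:core}
f_{V'}(x)\le(h+1)e^{-|x|},
\end{equation}
and $f_{V'}$ is within $o(1)$ of the density of the minimum of $h_j$ standard Gaussian variables. If the whole segment lies in $\cC_j$, the same lemmas give
\begin{equation}\label{eq:corevel}
|\dot F_{V'}(x)|\le o(1)\,\delta e^{-|x|}.
\end{equation}

Suppose next that $\mu$ lies in a window whose two active indices have the same exponent. Call them $j$ and $j'$, with $\E T_j\le\E T_{j'}$ as above. Then $M_j=M_{j'}$, and
\[
V_J'=\min(X,\ a+a'X'),\qquad a\ge0,\qquad \frac1{2\sqrt{k_0}}\le a'\le2\sqrt{k_0}.
\]
Here $X$ and $X'$ are independent, with densities at most $he^{-|x|}$, and the bounds on $a'$ come from \eqref{eq:Ycrude}. The density of $a+a'X'$ is at most $(h/a')e^{-|x|/a'}$ for $x\le0$, because $a\ge0$. For $x\ge0$ it is at most $h/a'$, while $1-F_X(x)\le he^{-x}$. By \eqref{eq:rules} and Lemma~\ref{l:discard},
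\begin{equation}\label{eq:window}
f_{V'}(x)\le\bigl(h+1+2h^2\sqrt{k_0}\bigr)\,e^{-|x|/(2\sqrt{k_0})}.
\end{equation}

The bound \eqref{eq:window} is weaker than \eqref{eq:core}, so it holds in both cases. Its constants depend only on $k_0$ and $h_{\max}$. Let $A_0$ and $\kappa_0$ be the constants $C'$ and $\lambda'$ that Lemma~\ref{l:standard} associates with them. They do not depend on $\cQ$, as required.

The standardization of $V'$ has law $\Phi[\mu]$, so $\Phi[\mu]\in\cQ(A_0,\kappa_0)\subset\cQ$. The standard deviation of $V'$ lies between $1/A_0$ and $A_0$, whence
\[
\log\rho(\mu)=\log\sigma+O(1)=\tfrac12\log M_j+O(1)=\bchi_j\log L+O(1).
\]
This is (i). On a core, the convergence of $f_{V'}$ is dominated by \eqref{eq:core}. So the distribution function, the mean and the variance of $V'$ converge, which gives (ii). Finally, \eqref{eq:corevel} and Lemma~\ref{l:standard} show that
\[
|\partial_sF_{\Phi[\mu_s]}(x)|\le o(1)\,\delta e^{-\kappa_0|x|}\le o(1)\,\delta e^{-\kappa|x|}.
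\]
Integrating over $s\in[0,1]$ gives (iii). This proves Proposition~\ref{p:switch}, and with it Theorems~\ref{t:main} and~\ref{t:chaos}. \qed

\section*{Concluding remarks}

\begin{rem}
The class $\Pe$ is invariant under a change of sign. Both theorems therefore hold for last-passage percolation as well.
\end{rem}

\begin{rem}
Our cells are non-pivotal, so the results of \cite{KKT,KT} apply to them. On one and the same graph, log-normal cascades have a single attracting stationary law up to scale, while i.i.d.\ lengths can have arbitrarily many universality classes. In particular, monotonicity, exact self-similarity and log-concavity of the lengths are not enough to imply universality.
\end{rem}

\begin{rem}
The cells are very large, and the theorems say nothing about any given small cell, such as the diamond, or about $\Z^d$. The construction relies on branches of equal length that are not isomorphic. It would be interesting to know how small a cell with two attracting fixed points can be, and whether such a cell can have a symmetry group that is transitive on its $IO$-paths.
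\end{rem}

\end{document}
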